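# Large deviations for spectral measures of random band matrices and a Szegő theorem in dimension $d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We establish a large deviation principle for the spectral measure of a pair $(U_N,e)$, where $U_N$ is a random unitary band matrix with $N$ channels on each edge of $\mathbb Z^d$, or of any regular graph, and $e$ is a fixed unit vector. The rate function is the minimum of a log-determinant action. For $d\ge3$, and more generally for graphs of spectral dimension $d>2$, we find exactly where it is finite. This happens if and only if the Verblunsky coefficients satisfy $\sum k^{d/2}|\alpha_k|^2<\infty$, or equivalently the measure is purely absolutely continuous with log-density in $H^{d/4}$. Near its minimum the rate function obeys a sum rule whose weights are the inverse return probabilities of the random walk.

## 1 Introduction

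This paper studies the large deviations of spectral measures in random matrix models that have a spatial structure. We first recall what is known when there is none.

Let $U$ be a unitary operator and $e$ a unit vector. The spectral measure of $(U,e)$ is the probability measure $\mu$ on the unit circle $\mathbb T$ with moments $\int\zeta^k\,d\mu=\langle e,U^ke\rangle$. If $U$ is Haar distributed on $\mathbb U(N)$, this measure satisfies a large deviation principle (LDP) with speed $N$ [16, 11]. The rate function can be computed from the eigenvalues and their Dirichlet weights, or from the Verblunsky coefficients $\alpha_k$, which are independent [14]. The two answers are the two sides of the Szegő–Verblunsky sum rule
$$\mathcal K(\lambda\,|\,\mu):=-\int\log w\,d\lambda=-\sum_{k\ge0}\log(1-|\alpha_k|^2).\tag{1.1}$$
Here $\lambda$ is the uniform distribution and $w$ is the density of the absolutely continuous part of $\mu$. The measures of finite cost are therefore those with $\sum|\alpha_k|^2<\infty$, and their singular part is unrestricted.

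Gamboa and Rouault [12] found the corresponding result for the Gaussian ensembles, where the Killip–Simon sum rule [15] replaces (1.1). Their conjectures for the Laguerre and Jacobi ensembles were proved in [8], and large deviations became a method for deriving sum rules [3, 4]. The theory now covers polynomial potentials with several cuts [9, 10]. All these models are of mean-field type: the weights are Dirichlet distributed and independent of the eigenvalues.

For a band matrix, the spectral measure at a site is the local density of states. Its rare fluctuations have been much studied in physics, where they are predicted to depend strongly on the dimension (see the review [17]). The typical behaviour of band matrices is now well understood in many regimes (see [7] and its references). To our knowledge, the measures of finite cost have not been determined for any such model. Neither of the two methods above applies, since the weights are not Dirichlet and the Verblunsky coefficients are not independent.

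We consider the band analogue of the Haar unitary matrix, an $N$-channel network model of Chalker–Coddington type [5]. On every regular graph we prove an LDP with a variational rate function $I$. Our main result is that on $\mathbb Z^d$, $d\ge3$,
$$I(\mu)<\infty\iff\sum_k k^{d/2}|\alpha_k|^2<\infty\iff\mu=w\lambda\ \text{ with }\log w\in H^{d/4}(\mathbb T).\tag{1.2}$$
Moreover, near the minimum,
$$I(\mu)=m\sum_{k\ge0}\frac{|\alpha_k|^2}{p_k}+O\big(I(\mu)^{3/2}\big),\tag{1.3}$$
where $m$ is the degree of the graph and $p_k$ is the return probability of the random walk at time $k$. The Szegő class is the case $d=0$ of the coefficient condition. For $d\ge3$, any singular part has infinite cost, and the local density of states concentrates at an exponential rate that does not depend on the spectral resolution. This last property fails for $d\le2$.

The proof has three steps. First, we reveal the matrix along the orbit of $e$ by a Gram–Schmidt procedure performed separately at each site. This produces independent matrix Dirichlet variables. The step is in the spirit of [14], and of Austin's LDP for several independent Haar unitaries [2]. Second, we show that at finite cost the mass of *every* vector in the span of the orbit moves like a random walk with a square summable drift. Heat kernel bounds then give the regularity of $\mu$. Third, we realize every measure in (1.2) at finite cost by an explicit construction.

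We do not obtain a closed formula for $I$ away from its minimum. We do not characterize its domain for $d\le2$, and we do not treat Gaussian band matrices. The limit $N\to\infty$ is taken in the weak topology, so nothing is claimed about the spectral type at fixed $N$.

Section 2 presents the model, and Section 3 its representation by Gram matrices. The main result is stated and proved in Section 4. Section 5 deals with low dimensions and ends with the distributions we use.

## 2 Notation and models

### 2.1 Measures on the unit circle

Let $\mathcal M^1$ be the set of probability measures on $\mathbb T$, with the weak topology. The following facts can be found in [19]. The Schur function $f=\sum f_kz^k$ of $\mu$ is defined by
$$\sum_{k\ge0}z^k\int\bar\zeta^{\,k}\,d\mu(\zeta)=\frac1{1-zf(z)} .\tag{2.1}$$
The map $\mu\mapsto(f_k)$ is a homeomorphism from $\mathcal M^1$ onto the compact subset of $\mathbb C^{\mathbb N}$ defined by $\|f\|_\infty\le1$. The Poisson integral of $\mu$ is
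$$\operatorname{Re}\frac{1+zf}{1-zf}=\frac{1-|zf|^2}{|1-zf|^2}.\tag{2.2}$$
Let $h_n$ be the minimum of $\int|\varphi|^2d\mu$ over monic polynomials of degree $n$. It is also the minimum over polynomials of degree at most $n$ with $\varphi(0)=1$. We have $h_n=\prod_{k<n}(1-|\alpha_k|^2)$, and $h_n$ decreases to $h_\infty=e^{-\mathcal K(\lambda|\mu)}$. A condition on the whole sequence $(\alpha_k)$ includes the requirement that $\mu$ have infinite support.

The Sobolev space $H^t$ is defined by $\sum(1+|k|)^{2t}|\hat u(k)|^2<\infty$. For $t>1/2$ it is a Banach algebra of continuous functions. If $\Phi:\mathbb C\to\mathbb C$ is $C^\infty$, then $u\mapsto\Phi\circ u$ maps bounded sets of this algebra to bounded sets [20, Ch. 13].

Scalar products are antilinear in the first variable. The letter $\gamma$ always denotes a finitely supported sequence $(\gamma_k)_{k\ge0}$, and $(\sigma\gamma)_k=\gamma_{k+1}$. For a Hermitian matrix $B$ we write $B[\gamma]=\langle\gamma,B\gamma\rangle$, and $B^{[n]}$ is the section of $B$ with indices at most $n$. We identify a power series $\varphi$ with its coefficients and set
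$$(T_\varphi\gamma)_j=\langle\varphi,\sigma^j\gamma\rangle .$$
This is the adjoint of multiplication by $\varphi$. It commutes with $\sigma$, and its norm on $\ell^2$ is $\|\varphi\|_\infty$. Finally, $g(x)=x-1-\log x$.

### 2.2 The network ensemble

Consider a connected graph given by its arcs, that is, its directed edges. An arc $a$ goes from $a^-$ to $a^+$. We assume that each vertex has $m$ outgoing arcs, at least one of which is a loop, and that there are as many arcs from $x$ to $y$ as from $y$ to $x$. Fix a vertex $o$ and a loop $\ell$ at $o$. Let $|x|$ be the distance from $x$ to $o$.

The Hilbert space consists of the square summable functions from the arcs to $\mathbb C^N$. For such a function $v$, let $v(x)=(v(a))_{a^+=x}\in\mathbb C^{mN}$ be its part arriving at $x$. Let $(W_x)$ be independent Haar distributed elements of $\mathbb U(mN)$. The unitary operator $U_N$ is defined by
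$$\big((U_Nv)(a)\big)_{a^-=x}=W_x\,v(x).$$
Let $e$ be a unit vector supported on $\ell$, and let $\mu^{(N)}$ be the spectral measure of $(U_N,e)$. If there is a single vertex, $U_N$ is a Haar unitary matrix.

Let $P(x,y)$ be the number of arcs from $x$ to $y$ divided by $m$, and put $p_k=P^k(o,o)$.

**Definition 2.1.** The graph has *dimension* $d>0$ if, with $s=d/2$,
$$\sup_{x,y}P^k(x,y)\le C(k+1)^{-s}\quad\text{and}\quad p_k\ge c(k+1)^{-s}\qquad(k\ge0).$$

This holds for $\mathbb Z^d$ with any finite symmetric generating set of steps containing $0$. The number $d$ need not be an integer. Such a graph is infinite. Below, $c$ and $C$ denote positive constants that depend only on the rooted graph, unless stated otherwise.

Put $\nabla u(a)=u(a^+)-u(a^-)$, so that $\|\nabla u\|_2^2=2m\langle u,(1-P)u\rangle$. Because of the loops, the spectrum of $P$ lies in $[-1+2/m,1]$. On this interval $(1-x)x^{2n}\le C/(n+1)$ and $(1-x^n)^2\le2n(1-x)$. Definition 2.1 gives $\|P^nu\|_2\le C(n+1)^{-s/2}\|u\|_1$. By the spectral theorem,
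$$\|\nabla P^nu\|_2\le C(n+1)^{-(s+1)/2}\|u\|_1,\tag{2.3}$$
$$\|u\|_2\le C(n+1)^{-s/2}\|u\|_1+C\sqrt n\,\|\nabla u\|_2 .\tag{2.4}$$
For a power series $\varphi$ we set
$$\|\varphi\|_p^2=\sum_{k\ge0}|\varphi_k|^2/p_k .$$
This norm is equivalent to that of $H^{d/4}$.

## 3 Gram matrix representation

### 3.1 Spectral map

For any pair $(U,e)$, let $V=(1-ee^*)U$. By induction,
$$U^ne=V^ne+\sum_{k<n}\langle e,UV^ke\rangle\,U^{n-1-k}e .$$
Thus $V^ne$ is a monic polynomial of degree $n$ in $U$, applied to $e$. Taking the scalar product with $e$ and comparing with (2.1) gives $\langle e,UV^ke\rangle=\bar f_k$. This is the description of the Schur function by first return amplitudes from [13]. The vector $v_\gamma=\sum\gamma_kV^ke$ therefore satisfies
$$v_\gamma=\gamma_0e+Vv_{\sigma\gamma},\qquad\langle e,Uv_\gamma\rangle=\langle f,\gamma\rangle,\qquad\|v_\gamma\|^2=\|\gamma\|_2^2-\|T_{zf}\gamma\|_2^2 .\tag{3.1}$$

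The next lemma translates between three descriptions of a measure. Its arguments are classical.

**Lemma 3.1.** *Let $d>2$. The following are equivalent:*

*(a) $\|f\|_p<\infty$ and $\|f\|_\infty<1$;*

*(b) $\sum k^{d/2}|\alpha_k|^2<\infty$;*

*(c) $\mu=w\lambda$ with $\log w\in H^{d/4}$.*

*Moreover, if $\eta=\|f\|_p$ is small enough, then $\sum|\alpha_k|^2/p_k=\eta^2+O(\eta^3)$.*

**Proof.** By (2.2), (a) implies (c). Under (c), the analytic function $F=(1+zf)/(1-zf)$ belongs to $H^{d/4}$ and has real part at least $\min w>0$. Since $zf=(F-1)/(F+1)$, (a) follows.

Condition (b) implies $\sum|\alpha_k|<\infty$. By Baxter's theorem [19, Ch. 5], $\mu$ then has a positive continuous density $w$. So we may assume this when comparing (b) and (c). Let $D$ be the outer function with $|D|^2=w$ and $D(0)>0$, and write $D(0)/D=\sum c_kz^k$. Since $h_\infty=D(0)^2$,
$$h_n-h_\infty=\min_{\deg\varphi\le n,\ \varphi(0)=1}\int|\varphi-D(0)/D|^2\,w\,d\lambda .$$
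Consequently, uniformly in $n$,
$$\sum_{k\ge n}|\alpha_k|^2\asymp\sum_{k\ge n}|c_{k+1}|^2 .\tag{3.2}$$
Multiplying by $n^{s-1}$ and summing shows that (b) is equivalent to $1/D\in H^{d/4}$, hence to (c).

If $\eta$ is small, then $w=1+O(\eta)$, and the ratio of the two sides of (3.2) is $1+O(\eta)$. Also $D=D_1/(1-zf)$, where $D_1$ is outer and $|D_1|^2=1-|f|^2$. Hence $D(0)/D=1-zf+O(\eta^2)$ in $H^{d/4}$, and $\sum|c_{k+1}|^2/p_k=\eta^2+O(\eta^3)$. By (2.3), $|p_n-p_{n-1}|\le Cn^{-s-1}$, so $|1/p_n-1/p_{n-1}|\le Cn^{s-1}$. Summation by parts finishes the proof. ∎

### 3.2 Representation of the network ensemble

Matrices attached to a vertex $x$, or to an arc leaving $x$, are indexed by the integers $k\ge|x|$. We extend them by zero to smaller indices when needed.

**Definition 3.2.** A *configuration* $M$ consists of a sequence $\xi=(\xi_k)_{k\ge0}$ and of a Hermitian matrix $M_a$ for each arc $a$. All sections of the $M_a$ are positive definite, and for every vertex $x$
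$$\sum_{a^-=x}M_a=1-\mathbf 1_{x=o}\,\xi\xi^* .\tag{3.3}$$

A configuration determines Hermitian matrices $R_x$ through
$$R_y[\gamma]=\mathbf 1_{y=o}|\gamma_0|^2+\sum_{a^+=y}M_a[L_{a^-}\sigma\gamma],\qquad R_x=L_x^*L_x ,\tag{3.4}$$
where $L_x$ is upper triangular with positive diagonal. Indeed, (3.4) expresses the sections $R^{[n+1]}$ in terms of $R^{[n]}$ and $M^{[n]}$. By induction, $R_y$ vanishes on indices less than $|y|$ and is positive definite on the others. For the positivity, use an arc coming from a vertex closer to $o$, or use $\ell$ if $y=o$.

We set
$$f^M=L_o^*\,\xi .$$
The coefficients $f^M_0,\dots,f^M_n$ are continuous functions of the section $M^{[n]}$, which involves finitely many arcs. Summing (3.4) over $y$ and iterating, we get
$$\sum_xR_x[\gamma]=\|\gamma\|_2^2-\|T_{zf^M}\gamma\|_2^2 .\tag{3.5}$$
In particular $\|f^M\|_\infty\le1$, so $f^M$ is a Schur function.

**Proposition 3.3.** *Let $N\ge n+2$. The coefficients $f_0,\dots,f_n$ of the Schur function of $\mu^{(N)}$ are produced by a random section $M^{[n]}$. The parts of this section attached to different vertices are independent, with the matrix Dirichlet distributions of Section 5.1.*

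**Proof.** At each vertex $x$, apply the Gram–Schmidt procedure to the vectors $(V^ke)(x)$, $|x|\le k\le n$. Call the results $b_{x,k}$, and let $L_x$ be the triangular matrix of coordinates. Let $F_x$ be the matrix with columns $W_xb_{x,k}$.

Let $\Pi_a$ be the projection on the component $a$, with $ee^*$ subtracted when $a=\ell$. Put
$$M_a=F_{a^-}^*\Pi_aF_{a^-},\qquad\xi=F_o^*e .$$
Then (3.3) holds, and $(Vv_\gamma)(a)=\Pi_aF_{a^-}L_{a^-}\gamma$. By (3.1), the Gram forms $R_x[\gamma]=|v_\gamma(x)|^2$ satisfy (3.4), and $\langle f,\gamma\rangle=\langle\xi,L_o\gamma\rangle$.

Now reveal the columns of the $F_x$ in increasing order of $k$. The vectors $b_{x,k}$ are functions of the columns with index less than $k$. By induction, given these columns, the $W_x$ are independent, and $W_x$ is uniform among the unitaries with the prescribed values on the $b_{x,i}$, $i<k$. So the new columns are independent, and each is uniform on the unit sphere orthogonal to the previous columns at the same vertex.

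Hence the $F_x$ are independent uniform frames. At each stage the sections of the $M_a$ are almost surely positive definite, so the procedure does not break down. ∎

## 4 Large deviations in dimension $d>2$

### 4.1 Introduction

We begin with a result valid on every graph. Define the *action* of a configuration by $\mathcal J=\sup_n\mathcal J_n$, where
$$\mathcal J_n(M)=-\sum_a\log\det\big(mM_a^{[n]}\big)=m\sum_{k\le n}|\xi_k|^2+\sum_a\operatorname{tr}g\big(mM_a^{[n]}\big).\tag{4.1}$$
The second equality follows from (3.3). The action vanishes only when $\xi=0$ and $M_a=1/m$ for all $a$.

**Theorem 4.1.** *The sequence $(\mu^{(N)})$ satisfies the LDP in $\mathcal M^1$ with speed $N$ and good rate function*
$$I(\mu)=\inf\{\mathcal J(M):\ f^M\text{ is the Schur function of }\mu\}.$$
*The infimum is attained when it is finite. Moreover $I(\mu)\ge m\,\mathcal K(\lambda\,|\,\mu)$.*

For a graph with one vertex the last inequality is an equality, by the result recalled in Section 1.

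**Proof.** For a nonnegative matrix $B$, let $\operatorname{piv}_k(B)$ be the minimum of $B[\gamma]$ over the $\gamma$ supported in $[0,k]$ with $\gamma_k=1$. This pivot is superadditive in $B$, and a determinant is the product of its pivots. Thus $\mathcal J_k-\mathcal J_{k-1}=\sum_{|x|\le k}i_x(k)$, where
$$i_x(k)=-\sum_{a^-=x}\log\big(m\operatorname{piv}_k(M_a)\big).$$
These pivots have sum at most $1$, so $i_x(k)\ge0$ and $\mathcal J_n$ increases with $n$.

The sections $M^{[n]}$ form a bounded open subset of a Euclidean space. On it, $\mathcal J_n$ is continuous, has compact level sets and has minimum $0$. By Proposition 3.3, the density of the random section is proportional to a function lying between $e^{-N\mathcal J_n}$ and $C_ne^{-(N-n-2)\mathcal J_n}$. Laplace's method gives the LDP with rate $\mathcal J_n$.

Apply the contraction principle and then the Dawson–Gärtner theorem [6, Theorems 4.2.1 and 4.6.1]. We get the LDP for $\mu^{(N)}$, with rate
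$$\sup_n\ \inf\{\mathcal J_n(M):f^M_k=f_k\text{ for }k\le n\}.$$
Since the $\mathcal J_n$ increase and have compact level sets, a diagonal extraction shows that this equals $I(\mu)$ and that the infimum is attained.

For the inequality, (3.4) and the arithmetic-geometric mean inequality give
$$\sum_y\operatorname{piv}_{k+1}(R_y)\ge\sum_{|x|\le k}\operatorname{piv}_k(R_x)\sum_{a^-=x}\operatorname{piv}_k(M_a)\ge\sum_{|x|\le k}\operatorname{piv}_k(R_x)\,e^{-i_x(k)/m}.$$
Hence $\operatorname{piv}_n(\sum_xR_x)\ge e^{-\mathcal J(M)/m}$. By (3.1) and (3.5), the left side is $h_n$. Let $n\to\infty$. ∎

### 4.2 Main result

**Theorem 4.2.** *Assume that the graph has dimension $d>2$.*

1. *For $\mu\in\mathcal M^1$ the following are equivalent:*
   - *$I(\mu)<\infty$;*
   - *$\sum_kk^{d/2}|\alpha_k|^2<\infty$;*
   - *$\mu=w\lambda$ with $\log w\in H^{d/4}$.*
2. *For every $K$ there is $C_K$ such that $I(\mu)\le K$ implies $w\ge1/C_K$ and $\|w\|_{H^{d/4}}\le C_K$.*
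3. *There are $c,C>0$ such that $I(\mu)\le c$ implies*
$$\Big|\,I(\mu)-m\sum_{k\ge0}\frac{|\alpha_k|^2}{p_k}\Big|\le C\,I(\mu)^{3/2}.$$
*The condition $I(\mu)\le c$ holds whenever $\mu=w\lambda$ and $w$ is close enough to $1$ in $H^{d/4}$.*

Let $w_r^{(N)}(\zeta)$ be the Poisson integral of $\mu^{(N)}$ at $r\zeta$. It is the local density of states at resolution $1-r$.

**Corollary 4.3.** *Let $d>2$. For every $K>0$ and $\eta>0$ there are $C_K$ and $c_\eta>0$ such that, for all $r<1$,*
$$\limsup_N\frac1N\log\mathbb P\Big(\min w_r^{(N)}\le1/C_K\ \text{ or }\ \|w_r^{(N)}\|_{H^{d/4}}\ge C_K\Big)\le-K,$$
$$\limsup_N\frac1N\log\mathbb P\big(\|w_r^{(N)}-1\|_\infty\ge\eta\big)\le-c_\eta .\tag{4.2}$$

**Remark.** By contraction, the spectral measure of the self-adjoint band matrix $U_N+U_N^*$ at $e$ satisfies an LDP on $[-2,2]$. The class in Theorem 4.2 is stable under symmetrization. So the rate is finite exactly on the measures that have a density $h$ with respect to the arcsine law such that $\log h(2\cos\vartheta)\in H^{d/4}$.

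Theorem 4.2 rests on the two theorems below. The first bounds the action from below.

**Theorem 4.4.** *Let $d>2$. For every $K$ there are $C_K$ and $\kappa_K>0$ such that $\mathcal J(M)\le K$ implies*
$$\|f^M\|_p\le C_K,\qquad\|f^M\|_\infty^2\le1-\kappa_K .$$
*If $K$ is small enough, then $m\|f^M\|_p^2\le(1+C\sqrt K)K$.*

The second constructs configurations. It uses multiplier norms of weighted Hardy spaces, as in [1]. For a nonnegative sequence $q$, let $\Lambda_q=\operatorname{diag}(q)$. Let $|||\varphi|||_q\in[0,\infty]$ be the smallest constant such that
$$\Lambda_q[T_\varphi\gamma]\le|||\varphi|||_q^2\,\Lambda_q[\gamma]\quad\text{for all }\gamma .$$
Keeping only the term $j=0$ shows that $\|\varphi\|_p\le|||\varphi|||_p$. In the other direction,
$$|||\varphi|||_p\le C_t\|\varphi\|_{H^t}\qquad\text{if }t>1/2\text{ and }t\ge d/4 .\tag{4.3}$$
Indeed, $|(T_\varphi\gamma)_j|^2\le\|\varphi\|_{H^t}^2\sum_k(k+1)^{-2t}|\gamma_{j+k}|^2$, and $\sum_{j\le n}p_j(n-j+1)^{-2t}\le C_tp_n$.

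**Theorem 4.5.** *Let $d>0$, and let $\mu$ have Schur function $f$. Assume that $\|f\|_\infty<1$ and that the Taylor polynomials of $f$ converge to $f$ uniformly and for $|||\cdot|||_p$. Then $I(\mu)<\infty$. If moreover $|||f|||_p$ is small enough, then*
$$I(\mu)\le\frac{m\|f\|_p^2}{1-C|||f|||_p^2}.\tag{4.4}$$

**Proof of Theorem 4.2 and Corollary 4.3.** By Theorem 4.4, $I(\mu)<\infty$ implies condition (a) of Lemma 3.1. The converse follows from Theorem 4.5 and (4.3) with $t=d/4$. This proves point 1. Point 2 follows from Theorem 4.4 and (2.2).

Put $S=m\|f\|_p^2$. If $I=I(\mu)$ is small, Theorem 4.4 gives $S\le(1+C\sqrt I)I$. If $S$ is small, (4.4) gives $I\le(1+CS)S$. Together with Lemma 3.1, this proves point 3.

The events in the corollary are closed subsets of $\mathcal M^1$. Poisson smoothing preserves lower bounds and does not increase the $H^{d/4}$ norm or the uniform norm. So, after enlarging $C_K$, the first set misses $\{I\le K\}$ for all $r$. For small $I$ we have $\|w-1\|_\infty\le C\sqrt I$, so the second set misses $\{I\le c_\eta\}$ for some $c_\eta>0$. Apply the upper bound of the LDP. ∎

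### 4.3 Regularity at finite cost

The proof of Theorem 4.4 uses a result on perturbed random walks. Fix $\delta\in(0,1/m]$ and a nonnegative function $\varepsilon$ on the vertices. A family $\pi=(\pi(a))$ is *admissible* if
$$\sum_{a^-=x}\pi(a)=1,\qquad\pi(a)\ge\delta,\qquad|\pi(a)-1/m|\le\varepsilon(a^-).$$
An admissible chain $(X_n)$ is a Markov chain that chooses an arc at each step according to an admissible family. The family may change arbitrarily from one step to the next.

**Lemma 4.6.** *Let $d>2$ and $\|\varepsilon\|_2\le K$. There are $C'$ and $\kappa>0$, depending only on $K$, $\delta$ and the graph, such that every admissible chain started at $o$ satisfies*
$$\mathbb P(X_n=o)\le C'p_n,\qquad\mathbb P(X_n\ne o\text{ for all }n\ge1)\ge\kappa .$$
*If $\|\varepsilon\|_2$ is small enough, one can take $C'=1+C\|\varepsilon\|_2$.*

Its proof uses an elementary renewal estimate twice.

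**Lemma 4.7.** *Let $t>1$. Suppose that $x_n\ge0$ and*
$$x_n\le A(n+1)^{-t}+\sum_{j=1}^nk_{n,j}\,x_{n-j},\qquad0\le k_{n,j}\le Aj^{-t},\qquad\sum_jk_{n,j}\le2^{-t-2}.$$
*Then $x_n\le C(A,t)(n+1)^{-t}$.*

**Proof.** Choose $J\ge1$ with $2^tA\sum_{i\ge0}(i+J)^{-t}\le1/4$. We show by induction that $x_n\le y_n:=2AJ^t(n+J)^{-t}$. The first term is at most $y_n/2$. The indices $j\le(n+J)/2$ contribute at most $2^ty_n\sum_jk_{n,j}\le y_n/4$. For the other indices $k_{n,j}\le2^tA(n+J)^{-t}$, so they contribute at most $y_n/4$ by the choice of $J$. ∎

**Proof of Lemma 4.6.** In this proof constants may depend on $K$, and in Step 2 also on $\delta$.

*Step 1.* We show that there is $\eta_0=\eta_0(K)>0$ such that $\|\varepsilon\|_\infty\le\eta_0$ implies
$$|\mathbb P_x(X_n=y)-P^n(x,y)|\le C\|\varepsilon\|_2\,(n+1)^{-s}\quad\text{for all }x,y,n.\tag{4.5}$$

We start with the backward equation. Let $u_n$ be obtained by applying $n$ admissible transition operators successively to $\mathbf 1_y$. Then $u_{n+1}=Pu_n+\psi_n$, where
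$$\psi_n(x)=\sum_{a^-=x}(\pi(a)-1/m)\nabla u_n(a).$$
By the Cauchy–Schwarz inequality,
$$\|\psi_n\|_1\le C\|\varepsilon\|_2\|\nabla u_n\|_2,\qquad\|\psi_n\|_2\le C\|\varepsilon\|_\infty\|\nabla u_n\|_2 .$$
We have $u_n-P^n\mathbf 1_y=\sum_{j=1}^nP^{j-1}\psi_{n-j}$. With $t=(s+1)/2>1$, (2.3) gives
$$\|\nabla u_n\|_2\le C(n+1)^{-t}+C\sum_{j=1}^n\min(Kj^{-t},\eta_0)\,\|\nabla u_{n-j}\|_2 .$$
If $\eta_0$ is small, Lemma 4.7 yields $\|\nabla u_n\|_2\le C(n+1)^{-t}$. So $u_n-P^n\mathbf 1_y$ has $\ell^1$ norm at most $C\|\varepsilon\|_2$, and its gradient has $\ell^2$ norm at most $C\|\varepsilon\|_2(n+1)^{-t}$. By (2.4),
$$\|u_n-P^n\mathbf 1_y\|_2\le C\|\varepsilon\|_2(n+1)^{-s/2}.\tag{4.6}$$

For the forward equation we follow Nash [18]. The law $\nu_n$ of $X_n$ satisfies
$$\nu_{n+1}=P\nu_n+\nabla^*J_n,\qquad J_n(a)=\nu_n(a^-)(\pi(a)-1/m).$$
By the Schur test, the kernel $\varepsilon(x)\sum_kP^k(x,y)\varepsilon(y)$ has operator norm at most
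$$\Gamma=\sup_x\sum_k(P^k\varepsilon^2)(x)\le\sum_k\min\big(\eta_0^2,\,CK^2(k+1)^{-s}\big).$$
Therefore $\|\varepsilon\nu\|_2^2\le\Gamma\langle\nu,(1-P)\nu\rangle$ for all $\nu\in\ell^2$, and $\|J_n\|_2^2\le\Gamma\|\nabla\nu_n\|_2^2$. Note that $\Gamma\to0$ as $\eta_0\to0$.

We have $1-P^2\ge(2/m)(1-P)$ and $\|\nabla P\nu\|_2\le\|\nabla\nu\|_2$. For small $\eta_0$ this gives
$$\|\nu_{n+1}\|_2^2\le\|\nu_n\|_2^2-c\|\nabla\nu_n\|_2^2 .$$
Since $\|\nu_n\|_1=1$, optimizing (2.4) gives $\|\nabla\nu_n\|_2^2\ge c\|\nu_n\|_2^{2+2/s}$. It follows that
$$\|\nu_n\|_2^2\le C(n+1)^{-s}.\tag{4.7}$$

Now write $n=i+j$ with $i=\lfloor n/2\rfloor$. Then $\mathbb P_x(X_n=y)=\langle\nu_i,u_j\rangle$, where $u_j$ is built from the last $j$ steps. By (4.6) and (4.7), $\|\nu_n\|_\infty\le C(n+1)^{-s}$.

The relative entropy of the chain with respect to the unperturbed walk is therefore at most $m^2\sum_n\langle\nu_n,\varepsilon^2\rangle\le C\|\varepsilon\|_2^2$. By Pinsker's inequality, $\|\nu_i-P^i\mathbf 1_x\|_1\le C\|\varepsilon\|_2$. Now (4.5) follows from
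$$\mathbb P_x(X_n=y)-P^n(x,y)=\langle\nu_i,u_j-P^j\mathbf 1_y\rangle+\langle\nu_i-P^i\mathbf 1_x,P^j\mathbf 1_y\rangle .$$
Taking $K=1$ proves the last claim of the lemma.

*Step 2.* In general let $Z=\{o\}\cup\{\varepsilon>\eta_0\}$. This set has at most $1+K^2/\eta_0^2$ elements. Start an admissible chain at $x\in Z$, and let $0=\tau_0<\tau_1<\dots$ be its visits to $Z$.

Outside $Z$, the chain coincides with the one whose transitions from $Z$ are made uniform. Step 1 applies to this modified chain. Hence $\mathbb P(\tau_1=n)\le Cn^{-s}$. As $s>1$, the Markov property gives $\mathbb P(\tau_i=n)\le C_in^{-s}$ for each $i\ge1$.

For the same reason, from a point at distance at least $n_0$ from $Z$, the chain hits $Z$ with probability at most $C\sum_{n\ge n_0}n^{-s}$. Fix $n_0$ so that this is at most $1/2$. At most $n_1=|Z|(m+1)^{n_0}$ vertices lie within distance $n_0$ of $Z$. So a geodesic ray from $x$ leaves this neighbourhood in at most $n_1$ steps.

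With probability at least $\kappa=\delta^{n_1}/2$, the chain follows the ray that far and then avoids $Z$ for ever. On this event it never returns to $x$, and $\tau_{n_1+1}=\infty$. This proves the escape bound. It also lets us fix $i_0$ such that $\mathbb P(\tau_{i_0}<\infty)\le2^{-s-2}$ for all admissible chains.

Let $x_n$ be the maximum of $\mathbb P(X_n\in Z)$ over admissible chains started in $Z$. It is attained, since only finitely many transition probabilities are involved. For a maximizing chain,
$$x_n\le\sum_{i<i_0}\mathbb P(\tau_i=n)+\sum_{j=1}^n\mathbb P(\tau_{i_0}=j)\,x_{n-j}.$$
Lemma 4.7 gives $x_n\le C(n+1)^{-s}$. ∎

**Proof of Theorem 4.4.** Write $f=f^M$, and put
$$\varepsilon(x)=\max_{a^-=x}\ \sup_n\|mM_a^{[n]}-1\| .$$
The eigenvalues of $mM_a^{[n]}$ lie in $(0,m]$, where $g(y)\ge(y-1)^2/(2m)$. So (4.1) and monotone convergence give $\|\varepsilon\|_2^2\le2mK$. Since $g(y)\le K$ forces $y\ge e^{-K-1}$, we also have $M_a\ge\delta:=e^{-K-1}/m$. Finally, $m\|\xi\|_2^2\le K$.

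Fix $\gamma$. For $j\ge1$ and an arc $a$ leaving $x$, set
$$\hat\pi_j(a)=\frac{M_a[L_x\sigma^j\gamma]}{R_x[\sigma^j\gamma]},$$
with the value $1/m$ if the denominator vanishes. By (3.3), these numbers sum to $1$ at each $x\ne o$, and to at most $1$ at $o$. Add the missing mass to the loop $\ell$. The resulting family $\pi_j\ge\hat\pi_j$ is admissible.

Equation (3.4) now reads
$$R_y[\sigma^{j-1}\gamma]=\mathbf 1_{y=o}|\gamma_{j-1}|^2+\sum_{a^+=y}R_{a^-}[\sigma^j\gamma]\,\hat\pi_j(a).$$
View the $\hat\pi_j$ as transition matrices on the vertices and iterate. Since $\sigma^j\gamma=0$ for large $j$,
$$R_y[\gamma]=\sum_{j\ge0}|\gamma_j|^2\,(\hat\pi_j\hat\pi_{j-1}\cdots\hat\pi_1)(o,y).\tag{4.8}$$
The transition matrices depend on $\gamma$, but the constants in Lemma 4.6 do not.

Take $y=o$. Lemma 4.6 gives $R_o[\gamma]\le C'\sum p_j|\gamma_j|^2$, so
$$|\langle f,\gamma\rangle|^2=|\langle\xi,L_o\gamma\rangle|^2\le\frac Km\,C'\sum_jp_j|\gamma_j|^2 .$$
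As $\gamma$ is arbitrary, $m\|f\|_p^2\le C'K$. For small $K$ we can take $C'=1+C\sqrt K$.

Next, sum (4.8) over $y$. The families $\hat\pi_j$ and $\pi_j$ agree off $\ell$, and a path that does not return to $o$ never uses $\ell$. By the escape bound, $\sum_yR_y[\gamma]\ge\kappa\|\gamma\|_2^2$. By (3.5), this means $\|f\|_\infty^2\le1-\kappa$. ∎

### 4.4 Construction of configurations

We use two more properties of the multiplier norms. First, for nonnegative sequences $q$ and $q'$,
$$|||\varphi|||_{q*q'}\le|||\varphi|||_q .\tag{4.9}$$
This holds because $\Lambda_{q*q'}[\gamma]=\sum_iq'_i\Lambda_q[\sigma^i\gamma]$ and $T_\varphi$ commutes with $\sigma$. Second, let $\omega_j=\rho^j$ with $0<\rho<1$. Rescaling $\gamma_j$ by $\rho^{j/2}$ gives, for a polynomial $\varphi$,
$$|||\varphi|||_\omega=\max_{|z|=\rho^{-1/2}}|\varphi(z)| .\tag{4.10}$$

**Proof of Theorem 4.5.** The relations (3.3) and (3.4) are linear in the matrices $R_x$ and $L_x^*M_aL_x$. We solve them by superposing two walks.

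*The two walks.* Let
$$q_0(a)=\mathbf 1_{a=\ell},\qquad q_{j+1}(a)=P^j(o,a^-)/m,\qquad\tilde q(a)=(1-\rho)\,\omega*q(a)+\mathbf 1_{a=\ell}\,\rho\,\omega .$$
Here $q_j$ is the law of the arc occupied at time $j$ by the random walk started on $\ell$. Likewise, $\tilde q_j$ is this law for a walk that first waits on $\ell$ for a geometric time. Thus $\tilde q_0=q_0$, and both $q$ and $\tilde q$ satisfy
$$\sum_{a^-=x}q_{j+1}(a)=\sum_{a^+=x}q_j(a).\tag{4.11}$$

Each $\tilde q(a)$ is the convolution of $\omega$ with a nonnegative sequence. For $a\ne\ell$, decomposing at the last visit to $o$ shows that $q(a)$ is the convolution of $p$ with a nonnegative sequence. Also $q(\ell)\asymp p$ and $p_{j+1}\ge p_j/m$. By (4.9), for all $a$ and all power series $\psi$,
$$|||z\psi|||_{q(a)}\le C|||\psi|||_p .\tag{4.12}$$

*Splitting the source.* Choose $\theta\in(0,1)$ with $\|f\|_\infty^2<1-\theta$, and let $\varphi$ be a Taylor polynomial of $f$. Put
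$$A[\gamma]=(1-\theta)|\gamma_0|^2-|\langle\varphi,\sigma\gamma\rangle|^2,$$
$$B[\gamma]=\theta|\gamma_0|^2+|\langle\varphi,\sigma\gamma\rangle|^2-|\langle f,\sigma\gamma\rangle|^2 .$$
For a nonnegative sequence $q$, write $A_q[\gamma]=\sum_jq_jA[\sigma^j\gamma]$, and define $B_q$ in the same way. Thus
$$A_q[\gamma]=(1-\theta)\Lambda_q[\gamma]-\Lambda_q[T_{z\varphi}\gamma],$$
$$B_q[\gamma]=\theta\Lambda_q[\gamma]+\Lambda_q[T_{z\varphi}\gamma]-\Lambda_q[T_{zf}\gamma].$$
By (4.12) and the triangle inequality,
$$B_{q(a)}\ge\Big(\theta-C|||f-\varphi|||_p\big(|||f|||_p+|||\varphi|||_p\big)\Big)\Lambda_{q(a)} .$$

Take the degree of $\varphi$ so large that the factor in parentheses is at least $\theta/2$ and $\|\varphi\|_\infty^2<1-\theta$. Then, by (4.10), take $\rho$ so close to $1$ that $|||z\varphi|||_\omega^2\le1-\theta$. Using (4.9), we obtain for every arc
$$B_{q(a)}\ge\tfrac\theta2\Lambda_{q(a)},\qquad A_{\tilde q(a)}\ge0,\qquad0\le A_\omega\le\Lambda_\omega .\tag{4.13}$$

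*The configuration.* Set
$$G_a=A_{\tilde q(a)}+B_{q(a)},\qquad R_x=\sum_{a^+=x}G_a .$$
The form $G_a[\gamma]$ depends on $\gamma_0$ only through the term $\mathbf 1_{a=\ell}|\gamma_0|^2$. So we can define $Q_a$ by
$$G_a[\gamma]=\mathbf 1_{a=\ell}|\gamma_0|^2+Q_a[\sigma\gamma].$$
The matrix $Q_a$ vanishes on indices less than $|a^-|$. By (4.13) it is positive definite on the others, and
$$Q_a\ge\frac\theta{2m}\Lambda_p\qquad\text{if }a^-=o .\tag{4.14}$$
Since $(A+B)[\gamma]=|\gamma_0|^2-|\langle f,\sigma\gamma\rangle|^2$, (4.11) gives
$$\sum_{a^-=x}Q_a=R_x-\mathbf 1_{x=o}\,ff^* .$$

Let $R_x=L_x^*L_x$ be the triangular factorization, and put
$$M_a=(L_{a^-}^*)^{-1}Q_aL_{a^-}^{-1},\qquad\xi=(L_o^*)^{-1}f .$$
These formulas commute with taking sections. They define a configuration. It satisfies (3.4) with the present $R_x$, so $f^M=f$.

*Its action.* For $a\ne\ell$, the sequences $q(a)$ and $\tilde q(a)$ depend only on $a^-$. Hence $M_a=1/m$ whenever $a^-\ne o$, and only the vertex $o$ contributes to the action.

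Let $Q$ be the common value of $Q_a$ over the arcs $a\ne\ell$ leaving $o$. For these arcs, $q_{j+1}(\ell)=q_{j+1}(a)$ and $\tilde q_{j+1}(\ell)-\tilde q_{j+1}(a)=\rho^{j+1}$. With $E=\rho A_\omega$, this gives
$$Q_\ell=Q+E-ff^*,\qquad R_o=mQ+E .$$
Restrict all matrices to indices at most $n$, and use $Q\le Q_\ell+ff^*$. We find
$$\mathcal J_n(M)=m\log\det\Big(1+\frac{Q^{-1}E}m\Big)+\log\frac{\det Q}{\det Q_\ell}\le\operatorname{tr}(Q^{-1}E)+\langle f,Q_\ell^{-1}f\rangle .\tag{4.15}$$
By (4.13) and (4.14),
$$\mathcal J(M)\le\frac{2m}\theta\Big(\sum_j\frac{\rho^j}{p_j}+\|f\|_p^2\Big)<\infty .$$

If $|||f|||_p$ is small, repeat the construction with $\theta=1$ and $\varphi=0$. Then $A=E=0$, and (4.12) gives $B_{q(a)}\ge(1-C|||f|||_p^2)\Lambda_{q(a)}$. In particular $Q_\ell\ge(1-C|||f|||_p^2)\Lambda_p/m$, and (4.15) yields (4.4). ∎

## 5 Large deviations in dimension $d\le2$

Theorems 4.1 and 4.5 remain valid in low dimension. They show that $d>2$ is the exact condition for the uniform concentration (4.2).

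**Proposition 5.1.** *Assume that the graph has dimension $d\le2$.*

1. *If $\mu=w\lambda$ with $\log w\in H^t$ for some $t>1/2$, then $I(\mu)<\infty$.*
2. *There is $\eta>0$ such that*
$$\lim_{r\to1}\ \liminf_N\frac1N\log\mathbb P\big(\|w_r^{(N)}-1\|_\infty>\eta\big)=0 .$$

**Proof.** Under the assumption of point 1, we have $f\in H^t$ and $\|f\|_\infty<1$, as in Lemma 3.1. Apply (4.3) and Theorem 4.5.

For point 2, let $Z_n=\sum_{k\le n}p_k$, which tends to infinity. For a small constant $b>0$, let $\mu_n$ have Schur function
$$f(z)=\frac b{Z_n}\sum_{k\le n}p_kz^k .$$
Then $\|f\|_\infty=f(1)=b$ and $\|f\|_p^2=b^2/Z_n$. By the Cauchy–Schwarz inequality, $|(T_f\gamma)_j|^2\le b\sum_kf_k|\gamma_{j+k}|^2$. Splitting the sum at $i/2$ gives $\sum_{k\le\min(n,i)}p_kp_{i-k}\le CZ_np_i$. Hence $|||f|||_p\le Cb$, uniformly in $n$.

By (4.4), $I(\mu_n)\to0$. On the other hand, the density of $\mu_n$ is continuous and exceeds $1+2b$ at the point $1$. So, for $r$ close to $1$, $\mu_n$ belongs to the open set defining the event with $\eta=2b$. Apply the lower bound of the LDP. ∎

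For $d=2$, the conditions on $\mu$ in (1.2) are those of the strong Szegő theorem [19, Ch. 6]. Our proof uses $\sum p_k<\infty$ in both directions and does not reach this case.

**Conjecture 5.2.** *On $\mathbb Z^2$, $I(\mu)<\infty$ if and only if $\sum k|\alpha_k|^2<\infty$.*

### 5.1 Some distributions

Let $j<N$, and let $F$ be uniformly distributed among the complex $mN\times j$ matrices with orthonormal columns. Let $\Pi_1,\dots,\Pi_m$ be orthogonal projections of rank $N$ with sum $1$.

*Matrix Dirichlet distribution.* The matrices $M_i=F^*\Pi_iF$ have a density proportional to
$$\prod_i(\det M_i)^{N-j}$$
on the set $\{M_i>0,\ \sum M_i=1\}$.

*Matrix Dirichlet distribution with a marked vector.* Let $e$ be a unit vector in the range of $\Pi_1$. Replace $\Pi_1$ by $\Pi_1-ee^*$, and put $\xi=F^*e$. Then $(\xi,M_2,\dots,M_m)$ has a density proportional to
$$(\det M_1)^{N-1-j}\prod_{i\ge2}(\det M_i)^{N-j},\qquad M_1=1-\xi\xi^*-\sum_{i\ge2}M_i ,$$
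on the set where all the $M_i$ are positive definite.

Both formulas are classical. They follow by writing $F=Y(Y^*Y)^{-1/2}$ with $Y$ a standard complex Gaussian matrix, and by using the complex Wishart density. The Jacobian of the change of variables depends only on $Y^*Y$. In Proposition 3.3 we use $j=n+1-|x|$, with the marked vector at $x=o$.

## References

[1] J. Agler and J. E. McCarthy, *Pick Interpolation and Hilbert Function Spaces*, AMS, 2002.

[2] T. Austin, Annealed almost periodic entropy, preprint, 2025.

[3] J. Breuer, B. Simon and O. Zeitouni, Large deviations and sum rules for spectral theory: a pedagogical approach, *J. Spectr. Theory* 8 (2018).

[4] J. Breuer, B. Simon and O. Zeitouni, Large deviations and the Lukic conjecture, *Duke Math. J.* 167 (2018).

[5] J. T. Chalker and P. D. Coddington, Percolation, quantum tunnelling and the integer Hall effect, *J. Phys. C* 21 (1988).

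[6] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[7] S. Dubova, F. Yang, H.-T. Yau and J. Yin, Delocalization of non-mean-field random matrices in dimensions $d\ge3$, preprint, 2025.

[8] F. Gamboa, J. Nagel and A. Rouault, Sum rules via large deviations, *J. Funct. Anal.* 270 (2016).

[9] F. Gamboa, J. Nagel and A. Rouault, Sum rules via large deviations: extension to polynomial potentials and the multi-cut regime, arXiv:2004.13566.

[10] F. Gamboa, J. Nagel and A. Rouault, Sum rules via large deviations: polynomial potentials and multi-cut regime on the unit circle, arXiv:2509.23814.

[11] F. Gamboa and A. Rouault, Canonical moments and random spectral measures, *J. Theoret. Probab.* 23 (2010).

[12] F. Gamboa and A. Rouault, Large deviations for random spectral measures and sum rules, *Appl. Math. Res. Express* (2011).

[13] F. A. Grünbaum, L. Velázquez, A. H. Werner and R. F. Werner, Recurrence for discrete time unitary evolutions, *Comm. Math. Phys.* 320 (2013).

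[14] R. Killip and I. Nenciu, Matrix models for circular ensembles, *Int. Math. Res. Not.* (2004).

[15] R. Killip and B. Simon, Sum rules for Jacobi matrices and their applications to spectral theory, *Ann. of Math.* 158 (2003).

[16] L.-V. Lozada-Chang, Large deviations on moment spaces, *Electron. J. Probab.* 10 (2005).

[17] A. D. Mirlin, Statistics of energy levels and eigenfunctions in disordered systems, *Phys. Rep.* 326 (2000).

[18] J. Nash, Continuity of solutions of parabolic and elliptic equations, *Amer. J. Math.* 80 (1958).

[19] B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1*, AMS, 2005.

[20] M. E. Taylor, *Partial Differential Equations III*, 2nd ed., Springer, 2011.
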